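\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cls}{\mathfrak{K}}
\newcommand{\pb}{\mathcal{C}}
\newcommand{\tup}{\mathcal{T}}
\newcommand{\hx}{\hat{\xi}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Set systems, grids, and paintboxes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kingman's paintbox describes every exchangeable partition by independent sampling from a family of subsets of the unit interval. Analogues are known for feature allocations, hierarchies, and interval hypergraphs, while for graphs no such description is possible. We determine where the boundary lies. We study arbitrary exchangeable set systems, in which a data point may have infinitely many features. For a class of set systems closed under restriction and under deletion of features, we prove that all exchangeable laws in the class have paintbox representations if and only if the class omits large ``grids'': complete bipartite graphs in which either side may be complemented. We also prove that every exchangeable set system with $o(n^2)$ distinct features on $n$ data points has a paintbox representation, and that this rate is sharp. Both results come from a structure theorem that holds in every dimension. If a system has no infinite grid of dimension $d+1$, or has $o(n^{d+1})$ features, then it is generated by paintbox sets that each depend on at most $d$ data points. This applies in particular to every exchangeable set system of VC dimension $d$.
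\end{abstract}

\section{Introduction}\label{sec:intro}

A representation theorem tells a Bayesian modeler what an assumption of symmetry entails. For clustering, the answer of \citet{kingman} is very simple. Given a random family of subsets of the unit interval, called the paintbox, each data point receives an independent uniform location, and the clusters record which locations fall in which sets. For an exchangeable graph, one latent variable per data point is not enough, and the representation of \citet{aldous81} and \citet{hoover} needs a further variable for each pair of points. It is natural to ask which combinatorial structures behave like partitions and which behave like graphs.

So far the question has been answered one structure at a time. \citet{gnedin} found a paintbox for ordered partitions. \citet{bpj} found one for feature allocations, in which groups may overlap, under a regularity condition. They asked for a better understanding of that condition and for extensions to other combinatorial structures. \citet{ccb} removed the condition and allowed multiple levels of membership; see also \citet{crane}. These treatments of overlapping groups require each data point to belong to finitely many groups. That requirement already fails for hierarchical clustering, where a point typically lies in infinitely many nested clusters. \citet{fhp} obtained a paintbox for hierarchies by constructing a real tree, and \citet{gerstenberg} obtained one for interval hypergraphs by using an underlying linear order.

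Each of these structures, with multiplicities ignored, is a \emph{set system}: a family of subsets of the data indices, which we call features. So is a graph, whose features are its edges. In this paper we study exchangeable set systems in general and show that one kind of configuration is responsible for the difference between partitions and graphs. A \emph{grid} of dimension two is the edge set of a complete bipartite graph, with membership possibly reversed on one or both sides. Grids of higher dimension are defined in the same way from complete multipartite hypergraphs. We prove three main results.

\begin{enumerate}
\item Let $K_n$ be the number of distinct features on $n$ indices. If an exchangeable set system has no infinite grid of dimension $d+1$, or if $K_n=o(n^{d+1})$, then it is generated by paintbox sets that each depend on at most $d$ of the indices (Theorem~\ref{thm:anchor}). Every feature then differs in at most $d$ indices from a feature of a regular subsystem (Proposition~\ref{prop:dust}). This is the general form of Kingman's dust.
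\item When $d=1$, the system is a mixture of samples from paintboxes in Kingman's sense, and the paintboxes obey the same combinatorial constraints as the system (Theorem~\ref{thm:kingman}). In particular, subquadratic growth of $K_n$ alone guarantees a paintbox. Quadratic growth does not.
\item For a class closed under restriction and deletion of features, Kingman's theorem holds if and only if the class omits large two-dimensional grids. More generally, the dimension of the Aldous--Hoover variables that the class needs is determined by the grids it contains (Theorem~\ref{thm:classes}).
\end{enumerate}

Table~\ref{tab:summary} lists some consequences. In the previously known cases our theorems give the existence of a paintbox by one argument. The earlier papers give more specific coordinates for it, such as a real tree, and we do not rederive those.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
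\hline
Features & Paintbox? & Source\\
\hline
Disjoint, or nested & always & Kingman; Gnedin\\
Finitely many per index & always & Broderick et al.; Campbell et al.\\
Forming a hierarchy & always & Forman et al.\\
Intervals of a linear order & always & Gerstenberg\\
$o(n^2)$ in number & always & Corollary~\ref{cor:quadratic}\\
No $k$ pairwise crossing & always & Example~\ref{ex:cross}\\
Arcs, disks, half-spaces in $\R^3$ & always & Example~\ref{ex:three}\\
Rectangles, half-spaces in $\R^4$ & not always & Example~\ref{ex:four}\\
\hline
\end{tabular}
\caption{Which exchangeable set systems are mixtures of paintbox samples.}
\label{tab:summary}
\end{table}

We draw on ideas from several areas. \citet{lovasz} characterized, by an excluded bipartite pattern, the hereditary graph classes whose limits need no pair variables. Theorem~\ref{thm:classes} is in the same spirit, though a set system carries a relation of every arity and the proof is different. Grids are products of identity matrices and their complements, which are standard in the extremal theory of traces \citep{anstee,balogh}. The counting step in Theorem~\ref{thm:anchor} was suggested by the proof of the fractional Helly theorem of \citet{matousek}. The removal of null sets in Theorem~\ref{thm:kingman} uses an argument of \citet{petrov}.

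We define set systems, paintboxes, and grids in Section~\ref{sec:systems} and introduce anchored features in Section~\ref{sec:anchoring}. The three main results are proved in Sections~\ref{sec:anchor}, \ref{sec:kingman}, and~\ref{sec:classes}. Two technical lemmas are proved in the appendices.

\section{Set systems}\label{sec:systems}

A \emph{set system} on a set $V$ is a non-empty family of subsets of $V$, called \emph{features}. The empty set is allowed as a feature. The \emph{trace} of a system $F$ on $W\subseteq V$ is $\{A\cap W:A\in F\}$. The system \emph{shatters} $W$ if this trace contains every subset of $W$. Its \emph{VC dimension} is the supremum of the sizes of the finite sets it shatters.

Write $[n]=\{1,\dots,n\}$, and let $\N^{(m)}$ be the set of $m$-tuples of distinct positive integers. For a tuple $t=(t_1,\dots,t_m)$ of distinct points, a set $A$, and a system $F$, put
\[
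t^{-1}A:=\{a\in[m]:t_a\in A\},\qquad F_t:=\{t^{-1}A:A\in F\}.
\]
We call $t^{-1}A$ the trace of $A$ on $t$. For a system on $\N$ we write $F_n:=F_{(1,\dots,n)}$ and $K_n:=|F_n|$.

As in \citet{fhp} and \citet{gerstenberg}, a system on $\N$ is known only through its finite traces. We therefore always take it to be closed in the product topology of $2^{\N}$. Closed systems correspond bijectively to consistent sequences $(F_n)$, and they form a compact metrizable space. A random set system $F$ on $\N$ is \emph{exchangeable} if the law of $F_t$ depends only on the length of $t$. All probability spaces are taken to be complete.

\begin{example}[Feature allocations]\label{ex:fa}
A feature allocation in the sense of \citet{bpj} is a multiset of non-empty subsets of $\N$ in which each index belongs to finitely many members. Its distinct members, together with $\emptyset$, form a closed set system. This system is exchangeable when the allocation is. It records which features occur but not how often they are repeated.
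\end{example}

A \emph{paintbox} is a set system $\pb$ on $(0,1)$ whose members are Lebesgue measurable and for which the map $y\mapsto\pb_y$ is Lebesgue measurable on tuples of each length. A \emph{sample} from $\pb$ is the exchangeable system given by
\[
F_n=\bigl\{\{j\le n:U_j\in C\}:C\in\pb\bigr\},
\]
where $U_1,U_2,\dots$ are independent and uniform. Kingman's paintbox is the case in which $\pb$ consists of the empty set, the components of an open set, and the singletons outside that open set. We call $F$ a \emph{paintbox mixture} if its law is $\int_0^1P_\theta\,d\theta$ for a measurable family $(P_\theta)$ in which almost every $P_\theta$ is the law of a sample from a paintbox.

Call an exchangeable law \emph{dissociated} if $F_n$ and $F_{(n+1,\dots,2n)}$ are independent for every $n$. Paintbox samples are dissociated. We will use the following standard observation.

\begin{lemma}\label{lem:extreme}
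If a dissociated law $P$ is a mixture $\int P_\theta\,d\theta$ of dissociated laws, then $P_\theta=P$ for almost every $\theta$.
\end{lemma}

\begin{proof}
Computing the probability of $F_n=F_{(n+1,\dots,2n)}=f$ in two ways gives $\int P_\theta(F_n=f)^2\,d\theta=P(F_n=f)^2$. So $P_\theta(F_n=f)$ has variance zero, for each $n$ and $f$.
\end{proof}

Now let $V_1,\dots,V_e$ be disjoint sets of the same size $r$, where $e\ge1$ and $2\le r\le\infty$. A \emph{transversal} is a set containing exactly one point from each $V_a$. Let $B$ be the union of some of the $V_a$, possibly none. The set system
\[
\{B\sd x: x\text{ is a transversal}\}
\]
on $V_1\cup\dots\cup V_e$ is a \emph{grid} of \emph{dimension} $e$ and \emph{side} $r$. When $e=2$ and $B=\emptyset$, it is the edge set of the complete bipartite graph $K_{r,r}$. A system \emph{contains} a grid if the grid is a subfamily of one of its traces. A grid of side $\infty$ is called infinite.

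A class $\cls$ of set systems on finite sets is \emph{monotone} if it is closed under relabeling, under taking traces, and under passing to non-empty subfamilies. A system on an infinite set \emph{lies in} $\cls$ if all its finite traces do. For a random system we require this almost surely.

\begin{example}[The random grid]\label{ex:grid}
Fix $e\ge2$. Assign the indices independently and uniformly to parts $V_1,\dots,V_e$, and let $B$ be the union of a prescribed collection of parts. Keep each transversal independently with probability $1/2$, and let $F$ be the closure of $\{B\sd x:x\text{ is kept}\}$.

Almost surely, $F_n$ consists of the sets $(B\cap[n])\sd x$, where $x\subseteq[n]$ is either a kept transversal or a proper subset of a transversal. Indeed, each proper subset can be completed outside $[n]$ in infinitely many ways. Thus $F$ is exchangeable and dissociated, and $K_n\le(n+1)^e$. A set of $e$ indices is shattered exactly when it is a kept transversal.
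\end{example}

\section{Anchoring features}\label{sec:anchoring}

When an index can belong to infinitely many features, the features cannot be listed by order of appearance. We instead attach features to tuples of indices. We first define the resulting representation and then construct a preliminary version of it.

Throughout, $\xi=(\xi_J)$ is a family of independent uniform variables on $(0,1)$ indexed by the finite subsets $J$ of $\N$. We write
\[
\Theta:=\xi_\emptyset,\qquad U_j:=\xi_{\{j\}},\qquad \hx_t:=(\xi_{t(I)})_{I\subseteq[m]}\quad\text{for }t\in\N^{(m)},
\]
where $t(I)=\{t_a:a\in I\}$. For a Borel set $C$ of pairs $(w,u)$, let $C(w)$ denote the section $\{u:(w,u)\in C\}$.

An \emph{anchored paintbox of order $d$} is a sequence of Borel sets $C_k\subseteq(0,1)^{2^{[d]}}\times(0,1)$. It generates the closure of the family of features
\begin{equation}\label{eq:anchored}
A_{k,s}:=\{j\in\N:U_j\in C_k(\hx_s)\},\qquad k\in\N,\ s\in\N^{(d)}.
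\end{equation}
We call $s$ the \emph{anchor} of $A_{k,s}$. We say that $F$ has \emph{order at most $d$} if it has the law of a system generated in this way. Since $C_k$ may ignore some entries of the anchor, shorter anchors are also allowed.

For $d=0$ the anchor is empty, and we are sampling from countably many random sets $C_k(\Theta)$. Any law on $\{0,1\}^{\N}$ can be realized by splitting intervals recursively, so these sets may be taken to be finite unions of intervals. This is the feature paintbox of \citet{bpj}, without the bound on the number of features per index. For $d=1$ the sets are $C_k(\Theta,U_i)$. The choice $C_k(\Theta,U_i)=\{U_i\}$ produces singletons.

For $d\ge1$, say that $F$ is \emph{$d$-dimensional} if it has the law of a system satisfying
\[
F_t=\Phi_m\bigl(\xi_{t(I)}:I\subseteq[m],\ |I|\le d\bigr)\quad\text{a.s. for all } t\in\N^{(m)},
\]
for some Borel maps $\Phi_m$.

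\begin{lemma}\label{lem:finite}
Let $F$ be generated by \eqref{eq:anchored}. Almost surely, $T\in F_n$ if and only if
\[
\P\bigl(A_{k,s}\cap[n]=T\bigm|\hx_{(1,\dots,n)}\bigr)>0\quad\text{for some $k$ and $s$}.
\]
In particular, $F$ is $\max(d,1)$-dimensional.
\end{lemma}

\begin{proof}
If all these probabilities vanish, then almost surely none of the countably many features has trace $T$. Suppose that one is positive. If $s$ lies in $[n]$, that probability is one. Otherwise, replace the entries of $s$ outside $[n]$ by infinitely many disjoint choices of new indices. The resulting traces on $[n]$ are conditionally independent and identically distributed (iid), so almost surely one of them is $T$.

The displayed probability depends only on $\Theta$, $U_1,\dots,U_n$, and the $\xi_J$ with $J$ contained in both $s$ and $[n]$. By symmetry the same formula gives $F_t$ for every $t\in\N^{(n)}$.
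\end{proof}

Our starting point is to choose, for every trace that occurs, a feature having that trace. The choices must respect exchangeability.

\begin{lemma}\label{lem:select}
Let $F$ be exchangeable. Jointly with $F$ one can define random sets $A_{t,T}$, for $m\ge1$, $t\in\N^{(m)}$, and $T\subseteq[m]$, with the following properties.
\begin{enumerate}
\item[(i)] Almost surely $A_{t,T}\in F$, and $t^{-1}A_{t,T}=T$ whenever $T\in F_t$.
\item[(ii)] For each finite permutation $\sigma$ of $\N$, the pair $\bigl(\sigma F,(\sigma A_{\sigma^{-1}t,T})_{t,T}\bigr)$ has the same law as $\bigl(F,(A_{t,T})_{t,T}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$. Given $F$, make the following choices independently. If $t$ lies in $[n]$, let $A^n_{t,T}$ be uniform among the members of $F_n$ with trace $T$ on $t$, or uniform in $F_n$ if there are none. For other $t$, let $A^n_{t,T}=\emptyset$. The law of $(F,(A^n_{t,T}))$ is invariant under permutations of $[n]$.

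These laws live on a compact metrizable space, so a subsequence converges weakly. The law of $F$ is unchanged in the limit. Permutations act continuously, which gives (ii). Consider the conditions ``$A_{t,T}\cap[l]\in F_l$'' and ``$T\notin F_t$ or $t^{-1}A_{t,T}=T$.'' Each defines a closed set that has probability one for all large $n$. Hence each holds almost surely in the limit. Since $F$ is closed, (i) follows.
\end{proof}

We now apply Hoover's theorem, in the form given by \citet[Theorem~7.22]{kallenberg}. It concerns an array $(X_t)$ with values in a Borel space, indexed by all finite tuples of distinct positive integers. If the law of the array is invariant under finite permutations of $\N$, then, on an extension of the probability space, $X_t=f(\hx_t)$ almost surely for some measurable $f$ and some $\xi$ as above.

For $t\in\N^{(m)}$, let $X_t$ record $F_t$ together with the traces on $t$ of all the sets $A_{(t_1,\dots,t_l),T}$ with $l\le m$. Lemma~\ref{lem:select}(ii) gives the required invariance. So we may assume that
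\begin{equation}\label{eq:ah}
F_t=\Phi(\hx_t),\qquad t^{-1}A_{t,T}=b_T(\hx_t),\qquad \mathbf 1\{j\in A_{t,T}\}=g_T(\hx_{(t,j)})
\end{equation}
almost surely, for all $t$ and all $j$ outside $t$. Here the functions are Borel, and we suppress their dependence on $m$.

In \eqref{eq:ah}, whether $j$ belongs to $A_{t,T}$ may depend on variables shared between $j$ and the entries of $t$. The next lemma shows that such dependence has a drastic effect.

\begin{lemma}\label{lem:noise}
In the setting of \eqref{eq:ah}, at least one of the following holds.
\begin{enumerate}
\item[(a)] With positive probability, $F$ shatters a set of positive asymptotic density.
\item[(b)] For each $m$ and $T\subseteq[m]$ there is a Borel set $C_T$ such that, almost surely,
\[
A_{t,T}=\{j\in\N:U_j\in C_T(\hx_t)\}\quad\text{for all }t\in\N^{(m)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$ and $T$, and take $t=(1,\dots,m)$. For $j>m$, the vector $\hx_{(t,j)}$ consists of $\hx_t$, $U_j$, and $\zeta_j:=(\xi_{J\cup\{j\}})_{\emptyset\ne J\subseteq[m]}$. Define
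\[
p(w,u):=\int g_T(w,u,z)\,dz,\qquad V:=\{j>m:0<p(\hx_t,U_j)<1\}.
\]
Condition on $\hx_t$ and on all $\xi_J$ with $J\cap[m]=\emptyset$. This determines $V$. By \eqref{eq:ah}, it also determines the trace of $F$ on each set $\{m+1,\dots,n\}$. The $\zeta_j$ remain independent, so the events $\{j\in A_{t,T}\}$ for $j>m$ are conditionally independent, with probabilities $p(\hx_t,U_j)$.

Every subset of $V\cap[n]$ therefore has positive conditional probability of being $A_{t,T}\cap V\cap[n]$. Since $A_{t,T}\in F$ almost surely, $F$ shatters $V\cap[n]$ for every $n$. By compactness it shatters $V$. Given $\hx_t$ alone, the events $\{j\in V\}$ are iid, so $V$ is almost surely empty or of positive density.

If (a) fails, then $V$ is almost surely empty, and so $g_T(w,u,z)=p(w,u)$ almost everywhere. Define $C_T(w)$ to be $\{u:p(w,u)=1\}$, modified at the $m$ points $w_{\{a\}}$ so that it contains $w_{\{a\}}$ exactly when $a\in b_T(w)$. The $U_j$ are almost surely distinct, and (b) follows.
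\end{proof}

\section{The anchored paintbox}\label{sec:anchor}

Lemma~\ref{lem:noise}(b) describes $F$ by paintbox sets whose anchors have unbounded length. Our main theorem says that long anchors can be needed only in the presence of grids.

\begin{theorem}[Anchored paintbox]\label{thm:anchor}
Let $F$ be an exchangeable set system on $\N$, and let $d\ge0$. If $F$ does not have order at most $d$, then with positive probability both of the following hold:
\begin{enumerate}
\item[(i)] $F$ contains an infinite grid of dimension $d+1$;
\item[(ii)] $\liminf_{n\to\infty}K_n/n^{d+1}>0$.
\end{enumerate}
\end{theorem}

The idea is to shorten an anchor by resampling the variables attached to some of its entries. If no entry can be dropped, then the feature must treat each entry differently from all comparable indices, and this forces a grid. The comparable indices are supplied by the following lemma, which is proved in Appendix~\ref{app:box}.

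\begin{lemma}\label{lem:box}
Fix a non-empty $S\subseteq[m]$. For $a\in S$ let $N_a:=\{a+ml:l\ge1\}$. Let $\tup$ be the set of $t\in\N^{(m)}$ with $t_a\in N_a$ for $a\in S$ and $t_a=a$ for $a\notin S$. For $t\in\tup$ let $H_t=h(Z,\hx_t)\in\{0,1\}$, where $h$ is Borel and $Z$ is independent of $\xi$. If $\P(H_t=1)>0$, then with positive probability both of the following hold:
\begin{enumerate}
\item[(i)] there are infinite sets $V_a\subseteq N_a$ such that $H_t=1$ whenever $t_a\in V_a$ for all $a\in S$;
\item[(ii)] the average of $H_t$ over the $l^{|S|}$ tuples in $\tup$ with entries at most $m(l+1)$ has a positive limit as $l\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
A system that shatters a set of positive density contains infinite grids of every dimension, and its $K_n$ grows exponentially. So we may assume that case (b) of Lemma~\ref{lem:noise} holds.

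\smallskip\noindent\emph{Shortening anchors.}
Let $\eta^1,\eta^2,\dots$ be independent copies of $\xi$, independent of everything so far. For $S\subseteq[m]$ and families $w,w'$ indexed by sets, let $w\oplus_Sw'$ be the vector indexed by $I\subseteq[m]$ whose $I$th coordinate is $w_I$ if $I\subseteq S$ and $w'_I$ otherwise. Define
\[
A^{S,k}_{t,T}:=\{j\in\N:U_j\in C_T(\hx_t\oplus_S\eta^k)\}.
\]
This set depends on $t$ only through the entries $t_a$ with $a\in S$.

Almost surely $A^{S,k}_{t,T}\in F$. To see this, take $n\ge\max_at_a$. Let $t'$ agree with $t$ on $S$ and have distinct entries larger than $n$ elsewhere. The coordinates of $\hx_{t'}$ indexed by $I\not\subseteq S$ are iid uniform and independent of $\hx_{(1,\dots,n)}$. Hence $(F_n,A^{S,k}_{t,T}\cap[n])$ has the same law as $(F_n,A_{t',T}\cap[n])$. So $A^{S,k}_{t,T}\cap[n]\in F_n$ almost surely for all large $n$, and $F$ is closed.

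Next define
\[
q_{S,T}(w):=\P\Bigl(\{a\in[m]:w_{\{a\}}\in C_T(w\oplus_S\eta^1)\}=T\Bigr).
\]
Given $\xi$, the events $\{t^{-1}A^{S,k}_{t,T}=T\}$ for $k\ge1$ are independent, each with probability $q_{S,T}(\hx_t)$. By Lemma~\ref{lem:select}(i), $q_{[m],T}(\hx_t)=1$ almost surely on the event $\{T\in F_t\}$.

Suppose that, almost surely, for every $t$ and every $T\in F_t$ there is an $S$ with $|S|\le d$ and $q_{S,T}(\hx_t)>0$. Then the features $A^{S,k}_{t,T}$ with $|S|\le d$ realize all finite traces of $F$, so they are dense in $F$. Encode $(\xi_\emptyset,\eta^1,\eta^2,\dots)$ as a single uniform variable and use it as the new $\Theta$. These features then have the form \eqref{eq:anchored}, so $F$ has order at most $d$, contrary to assumption.

Hence there are $m$ and $T$ for which, with positive probability, $q_{[m],T}(\hx_t)=1$ while $q_{S,T}(\hx_t)=0$ for all $S$ with $|S|\le d$. On this event, consider an inclusion-minimal $S$ with $q_{S,T}(\hx_t)>0$. There are finitely many possibilities. So we can fix $S\subseteq[m]$, of size $e\ge d+1$, such that
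\begin{equation}\label{eq:minimal}
\P\bigl(q_{S,T}(\hx_t)>0\text{ and }q_{S',T}(\hx_t)=0\text{ for all }S'\subsetneq S\bigr)>0.
\end{equation}

\smallskip\noindent\emph{Critical tuples.}
Take $\tup$ as in Lemma~\ref{lem:box}, and write $A_t:=A^{S,1}_{t,T}$. Call $t\in\tup$ \emph{critical} if
\[
t^{-1}A_t=T\qquad\text{and}\qquad q_{S',T}(\hx_t)=0\ \text{ for all }S'\subsetneq S.
\]
By \eqref{eq:minimal}, each $t\in\tup$ is critical with positive probability. We claim that, almost surely,
\begin{equation}\label{eq:exclusive}
(t')^{-1}A_t\ne T\qquad\text{whenever $t,t'\in\tup$ are distinct and $t'$ is critical.}
\end{equation}

Fix $t\ne t'$, and let $S':=\{a\in S:t_a=t'_a\}$, a proper subset of $S$. The coordinates of $\hx_t\oplus_S\eta^1$ are of three kinds.
\begin{itemize}
\item If $I\subseteq S'$, the coordinate is $\xi_{t'(I)}$.
\item If $I\subseteq S$ and $I\not\subseteq S'$, it is $\xi_{t(I)}$. The set $t(I)$ contains an index that does not occur in $t'$, because the $a$th entry of each tuple in $\tup$ is congruent to $a$ modulo $m$.
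\item If $I\not\subseteq S$, it is $\eta^1_I$.
\end{itemize}
The coordinates of the last two kinds are iid uniform and independent of $\hx_{t'}$. Therefore
\[
\P\bigl((t')^{-1}A_t=T\bigm|\hx_{t'}\bigr)=q_{S',T}(\hx_{t'}).
\]
It follows that the event $\{(t')^{-1}A_t=T,\ q_{S',T}(\hx_{t'})=0\}$ is null. There are countably many pairs $t,t'$, so \eqref{eq:exclusive} holds.

\smallskip\noindent\emph{Growth and grids.}
Apply Lemma~\ref{lem:box} with $Z=\eta^1$ and with $H_t$ the indicator that $t$ is critical. We work on the event of positive probability that it provides.

If $t$ and $t'$ are distinct critical tuples in $[n]$, then $A_{t'}$ has trace $T$ on $t'$, while $A_t$ does not. So $K_n$ is at least the number of critical tuples in $[n]$. Lemma~\ref{lem:box}(ii) gives $\liminf K_n/n^e>0$, which implies (ii).

Now let $(V_a)_{a\in S}$ be as in Lemma~\ref{lem:box}(i), and let $t\in\tup$ have $t_a\in V_a$ for all $a\in S$. Fix $a\in S$ and $v\in V_a\setminus\{t_a\}$. Let $t'$ be $t$ with its $a$th entry replaced by $v$. Both tuples are critical, so $t^{-1}A_t=T$ and $(t')^{-1}A_t\ne T$. The tuples differ only in position $a$, so exactly one of $t_a$ and $v$ belongs to $A_t$. This holds for every such $v$, and hence
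\[
A_t\cap V_a=\begin{cases}\{t_a\}&\text{if }a\in T,\\ V_a\setminus\{t_a\}&\text{if }a\notin T.\end{cases}
\]
The traces of these features on $\bigcup_{a\in S}V_a$ thus form an infinite grid of dimension $e$, with $B=\bigcup_{a\in S\setminus T}V_a$. Restricting to $d+1$ of the parts gives (i).
\end{proof}

\begin{corollary}\label{cor:conditions}
An exchangeable set system has order at most $d$ under any one of the following almost sure conditions:
\begin{enumerate}
\item[(a)] $\liminf K_n/n^{d+1}=0$;
\item[(b)] its VC dimension is at most $d$;
\item[(c)] $d=1$ and each index belongs to finitely many features.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (a) excludes (ii) in Theorem~\ref{thm:anchor}. A grid of dimension $d+1$ shatters each of its transversals, so (b) excludes (i). In an infinite two-dimensional grid, fix the point of the transversal in $V_1$ and vary the point in $V_2$. This gives infinitely many features with the same non-empty trace on $V_1$, so (c) also excludes (i).
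\end{proof}

Case (b) resembles a sample compression scheme: each observed trace is realized by a feature of the system that is named by $d$ indices and a label $k$. The label is unbounded, and its meaning depends on the law of $F$. This differs from worst-case compression, where \citet{hanneke} show that reconstruction within the class can require $2^{\Omega(d)}$ points.

In Kingman's theorem the blocks not accounted for by the intervals of the paintbox are singletons, known as dust. The regularity condition of \citet{bpj} excludes such features. The next result identifies what replaces dust in general: each feature is regular apart from at most $d$ exceptional indices.

\begin{proposition}[Regular part and dust]\label{prop:dust}
Let $F$ have order at most $d$. Then $F$ can be coupled with a system $F^\circ$ of order zero such that, almost surely, $F^\circ\subseteq F$ and every $A\in F$ satisfies $|A\sd R|\le d$ for some $R\in F^\circ$.
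\end{proposition}

\begin{proof}
Let $F$ be generated by \eqref{eq:anchored}. Let $w^1,w^2,\dots$ be vectors indexed by the subsets of $[d]$, with $w^l_\emptyset=\Theta$ and all other coordinates iid uniform and independent of $\xi$. Put $R_{k,l}:=\{j:U_j\in C_k(w^l)\}$, and let $F^\circ$ be the closure of these features. This system has order zero.

Fix $k$ and a finite $W\subseteq\N$. Let $s^1,s^2,\dots$ be anchors disjoint from $W$ and from each other. Given $\Theta$ and $(U_j)_{j\in W}$, the sets $R_{k,l}\cap W$ and $A_{k,s^l}\cap W$, for $l\ge1$, are all iid. So the two sequences almost surely take the same set of values.

Taking $W=[n]$ shows that $F^\circ\subseteq F$. Taking $s^1=s$ and $W=[n]\setminus s$ shows, by compactness, that $A_{k,s}$ agrees outside $s$ with some $R\in F^\circ$. Finally, the pairs $(A,R)\in2^{\N}\times F^\circ$ with $|A\sd R|\le d$ form a compact set. Its projection is closed and contains every $A_{k,s}$, so it contains $F$.
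\end{proof}

Kingman's theorem also asserts that blocks have limiting frequencies. This extends to all systems of bounded VC dimension.

\begin{corollary}\label{cor:freq}
If an exchangeable set system $F$ has VC dimension at most $d$, then almost surely $|A\cap[n]|/n$ converges as $n\to\infty$, uniformly in $A\in F$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:conditions}, the previous proof applies. Condition on $(w^l)$, and discard every null set that is a finite intersection of the sets $C_k(w^l)$ and their complements. On what remains of $(0,1)$, these countably many sets have VC dimension at most $d$. Otherwise $F^\circ\subseteq F$ would shatter $[d+1]$ with positive probability.

A countable class of finite VC dimension satisfies the strong law of large numbers uniformly \citep{vc}. So the frequencies of the $R_{k,l}$ in $[n]$ are within $\varepsilon_n$ of their limits, where $\varepsilon_n\to0$ almost surely. On any finite set, each $A\in F$ differs from some $R_{k,l}$ in at most $d$ indices. Its frequencies in $[n]$ and $[n']$ therefore differ by at most $\varepsilon_n+\varepsilon_{n'}+d/n+d/n'$.
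\end{proof}

\section{The Kingman paintbox for set systems}\label{sec:kingman}

In an anchored paintbox of order one, the sets $C_k(\Theta,U_i)$ depend on the sample. To obtain a paintbox in Kingman's sense, we would like to include $C_k(\Theta,x)$ for all $x$ at once. The difficulty is that exceptional values of $x$ could then create traces that do not belong to $F$. We remove these with the following lemma. It is the theorem of \citet[Theorem~1, part~1]{petrov} stated for several arities at once, and we include his argument in Appendix~\ref{app:clean}.

\begin{lemma}\label{lem:clean}
Let $(g_i)$ be countably many Borel functions with finite ranges, each defined on the tuples of distinct points of $(0,1)$ of some fixed length. There are functions $\tilde g_i$, equal to $g_i$ almost everywhere, with the following property. Consider any condition on finitely many values of the functions at tuples drawn from $y_1,\dots,y_p$. If $(g_i)$ satisfies it for almost every $(y_1,\dots,y_p)$, then $(\tilde g_i)$ satisfies it for all distinct $y_1,\dots,y_p$.
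\end{lemma}

\begin{theorem}[Kingman paintbox for set systems]\label{thm:kingman}
Every exchangeable set system of order at most one is a paintbox mixture. If the system lies in a monotone class $\cls$, then the paintboxes can be chosen to lie in $\cls$.
\end{theorem}

\begin{proof}
The first statement is the case in which $\cls$ contains all finite set systems. Condition on $\Theta=\theta$, and write $C_k(x)$ for $C_k(\theta,x)$. For $y=(y_1,\dots,y_n)$, let $\Phi_n(y)$ be the family of all $T\subseteq[n]$ such that, for some $k$,
\begin{equation}\label{eq:phi}
\begin{gathered}
T=y^{-1}C_k(y_i)\text{ for some }i\le n,\quad\text{or}\\
T=y^{-1}C_k(x)\text{ for a set of $x$ of positive measure.}
\end{gathered}
\end{equation}
By Lemma~\ref{lem:finite}, for almost every $\theta$ we have $F_n=\Phi_n(U_1,\dots,U_n)$ almost surely. For such $\theta$, the following hold for almost every $(y,x)$, for all $k$ and all $i\le n$:
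\begin{equation}\label{eq:constraints}
\Phi_n(y)\in\cls,\qquad y^{-1}C_k(y_i)\in\Phi_n(y),\qquad y^{-1}C_k(x)\in\Phi_n(y).
\end{equation}

Apply Lemma~\ref{lem:clean} to the functions $\Phi_n$, the functions $(x,u)\mapsto\mathbf 1\{u\in C_k(x)\}$ for $u\ne x$, and the functions $x\mapsto\mathbf 1\{x\in C_k(x)\}$. We obtain maps $\tilde\Phi_n$ and sets $\tilde C_k(x)$ that satisfy \eqref{eq:constraints} for all tuples of distinct points.

Let $G$ be the set of $x$ for which $\tilde C_k(x)\sd C_k(x)$ is null for every $k$. By Fubini's theorem, $G$ has full measure. Define
\[
\pb:=\{\tilde C_k(x):k\in\N,\ x\in G\}.
\]
The members of $\pb$ are Lebesgue measurable. For every tuple $y$ of distinct points, the last two parts of \eqref{eq:constraints} give $\pb_y\subseteq\tilde\Phi_n(y)$, and the first gives $\tilde\Phi_n(y)\in\cls$. Since $\cls$ is monotone, $\pb$ lies in $\cls$.

For almost every $y$ the following also hold. We have $\tilde\Phi_n(y)=\Phi_n(y)$, and each $y_i$ belongs to $G$. Moreover $y^{-1}\tilde C_k(x)=y^{-1}C_k(x)$ for all $k$, both when $x$ is one of the $y_i$ and for almost every other $x$. For such $y$, \eqref{eq:phi} gives $\Phi_n(y)\subseteq\pb_y$. Thus $\pb_y=\Phi_n(y)$ almost everywhere. So $\pb$ is a paintbox, and a sample from it has the conditional law of $F$ given $\Theta=\theta$.
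\end{proof}

Combining this theorem with Corollary~\ref{cor:conditions}(a) gives a criterion that involves only the number of features.

\begin{corollary}\label{cor:quadratic}
If an exchangeable set system has $\liminf K_n/n^2=0$ almost surely, then it is a paintbox mixture.
\end{corollary}

By Fatou's lemma, it is enough that $\E K_n=o(n^2)$.

\begin{example}[Feature allocations (continued)]
By Corollary~\ref{cor:conditions}(c), the set system of every exchangeable feature allocation has order at most one, whatever its growth rate. It is therefore a paintbox mixture. This recovers, apart from multiplicities, the existence of the representations of \citet{bpj} and \citet{ccb}.
\end{example}

\section{Classes with paintbox representations}\label{sec:classes}

We now show that grids are a real obstruction, and so characterize the monotone classes for which Kingman's theorem holds. We first return to Example~\ref{ex:grid}.

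\begin{lemma}\label{lem:grid}
For $d\ge1$, a random grid of dimension $d+1$ is not $d$-dimensional. A random grid of dimension two is not a paintbox mixture.
\end{lemma}

\begin{proof}
For a set $x$ of $d+1$ indices, let $Y_x$ indicate that $x$ is shattered. Let $h_n$ be the Shannon entropy, in bits, of $(Y_x)_{x\subseteq[n]}$. Given the parts, the $Y_x$ indexed by transversals are independent fair coins. So $h_n$ is at least the expected number of transversals in $[n]$, and $\liminf h_n/n^{d+1}>0$.

Suppose that the random grid is $d$-dimensional. Its conditional laws given $\Theta$ are dissociated, so by Lemma~\ref{lem:extreme} we may fix the value of $\Theta$. Then $Y_x$ is a fixed measurable function of the variables $\xi_J$ with $J\subseteq x$ and $1\le|J|\le d$, with $x$ listed in increasing order.

Given $\varepsilon\in(0,1/2)$, approximate this function by one that depends on only the first $b$ binary digits of each argument and errs with probability at most $\varepsilon$. The array $(Y_x)$ is determined by those digits and the error indicators. Hence
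\[
h_n\le b\sum_{i=1}^d\binom ni+\binom n{d+1}\Bigl(\varepsilon\log_2\frac1\varepsilon+(1-\varepsilon)\log_2\frac1{1-\varepsilon}\Bigr).
\]
Since $\varepsilon$ is arbitrary, $h_n=o(n^{d+1})$, which is a contradiction.

If the two-dimensional random grid were a paintbox mixture, then by Lemma~\ref{lem:extreme} it would be a sample from a single paintbox. It would then be one-dimensional.
\end{proof}

The random grid of dimension $d+1$ has $K_n=O(n^{d+1})$. By Lemmas~\ref{lem:finite} and~\ref{lem:grid}, it does not have order at most $d$. So the growth rates in Corollaries~\ref{cor:conditions}(a) and~\ref{cor:quadratic} are sharp for $d\ge1$. For $d=0$, the partition into singletons shows the same.

\begin{theorem}[Characterization of paintbox classes]\label{thm:classes}
Let $\cls$ be a monotone class of finite set systems, and let $d\ge1$. The following are equivalent.
\begin{enumerate}
\item[(a)] For some $r$, no grid of dimension $d+1$ and side $r$ belongs to $\cls$.
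\item[(b)] Every exchangeable set system in $\cls$ has order at most $d$.
\item[(c)] Every exchangeable set system in $\cls$ is $d$-dimensional.
\end{enumerate}
For $d=1$ they are also equivalent to each of the following.
\begin{enumerate}
\item[(d)] Every exchangeable set system in $\cls$ is a mixture of samples from paintboxes that lie in $\cls$.
\item[(e)] Every exchangeable set system in $\cls$ is a paintbox mixture.
\end{enumerate}
\end{theorem}

\begin{proof}
A grid contains grids of every smaller side, with the same parts complemented. Under (a), a system in $\cls$ therefore contains no infinite grid of dimension $d+1$, and Theorem~\ref{thm:anchor} gives (b). Lemma~\ref{lem:finite} shows that (b) implies (c). For $d=1$, Theorem~\ref{thm:kingman} shows that (b) implies (d), and (d) clearly implies (e).

Now suppose that (a) fails. There are finitely many choices of the complemented parts. One choice therefore gives a grid in $\cls$ for infinitely many sides, and hence for all finite sides. Form the random grid of dimension $d+1$ with this choice. Each $F_n$ is a subfamily of a trace of a finite grid of the same type, so $F$ lies in $\cls$. By Lemma~\ref{lem:grid}, (c) fails, and for $d=1$ so does (e).
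\end{proof}

Condition (a) concerns finite configurations only and is often easy to check.

\begin{example}[Families with few crossings]\label{ex:cross}
Two subsets $A,A'$ of $V$ \emph{cross} if $A\cap A'$, $A\setminus A'$, $A'\setminus A$, and $V\setminus(A\cup A')$ are all non-empty. For $k\ge2$, the systems with no $k$ pairwise crossing features form a monotone class. It contains all unions of $k-1$ hierarchies, such as the clusters obtained by pooling $k-1$ trees on the same data.

In a two-dimensional grid of side $k$, the $k$ features whose transversals share a point of $V_1$ cross pairwise. So (a) holds with $d=1$. Every exchangeable system in the class is thus a mixture of samples from paintboxes with no $k$ pairwise crossing sets.
\end{example}

\begin{example}[Half-spaces in three dimensions]\label{ex:three}
Consider the finite systems obtained by placing the indices at points $p_v\in\R^3$ and taking the traces of some family of half-spaces. This monotone class contains the systems cut out by disks or half-planes in the plane. Placing the points on a circle shows that it also contains all systems of circular arcs, all interval hypergraphs, and all hierarchies. We show that it contains no two-dimensional grid of side four.

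Suppose that it does. Let $z_v:=(p_v,1)\in\R^4$ for $v\notin B$, and $z_v:=-(p_v,1)$ for $v\in B$. Let $W$ consist of three points from each of the two parts. If $x\subseteq W$ has at most one point in each part, then $x$ is the trace on $W$ of a transversal. So some linear functional $\ell_x$ is positive at $z_v$ for $v\in x$ and negative at $z_v$ for $v\in W\setminus x$.

The vectors $\lambda\in\R^W$ with $\sum_v\lambda_vz_v=0$ form a space of dimension at least two. For non-zero $\lambda$ in this space, the set $\{v:\lambda_v>0\}$ must contain two points of one part. Otherwise, calling this set $x$, we would have $\sum_v\lambda_v\ell_x(z_v)>0$. The same applies to $\{v:\lambda_v<0\}$. Each part has only three points in $W$, so one part has two positive coefficients and the other has two negative ones.

The two possibilities split the non-zero $\lambda$ into two disjoint open sets that are exchanged by $\lambda\mapsto-\lambda$. This is impossible, since a real vector space of dimension at least two remains connected when the origin is removed. So Kingman's theorem holds for this class and for all its monotone subclasses.
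\end{example}

\begin{example}[Classes without paintboxes]\label{ex:four}
In $\R^4$, place $V_1$ and $V_2$ at distinct points of two orthogonal unit circles. For $u\in V_1$ and $v\in V_2$, the half-space $\{p:\langle p,p_u+p_v\rangle\ge1\}$ contains exactly $p_u$ and $p_v$. So half-spaces in $\R^4$ realize grids of every side.

The same is true of axis-parallel rectangles in the plane. Place $V_1$ at points $(x,-x)$ and $V_2$ at points $(2+y,2-y)$, with $x,y\in[0,1]$, and use one point from each part as opposite corners. It is also true of unions of two intervals of a line. In each of these cases, the corresponding monotone class supports an exchangeable system that is not a paintbox mixture.
\end{example}

Finally, the theorem identifies the limits of large finite structures under sampling.

\begin{corollary}\label{cor:limits}
Let $\cls$ satisfy (a) with $d=1$. Let $G^1,G^2,\dots\in\cls$ have ground sets whose sizes tend to infinity. Then there are a subsequence and a paintbox $\pb$ in $\cls$ with the following property. For each $n$, the trace of $G^i$ on a uniformly chosen $n$-tuple of distinct points converges in law, along the subsequence, to the trace on $[n]$ of a sample from $\pb$.
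\end{corollary}

\begin{proof}
By a diagonal argument, the laws converge along a subsequence for every $n$. The limits are consistent and define an exchangeable system in $\cls$. This system is dissociated, since two independently chosen tuples are disjoint with probability tending to one. Now apply Theorem~\ref{thm:classes}(d) and Lemma~\ref{lem:extreme}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The paintboxes for partitions, feature allocations, hierarchies, and interval hypergraphs exist for a common reason: none of these structures contains an infinite two-dimensional grid. For monotone classes this is also the only possible reason. Beyond that boundary, grids continue to determine how many data points a feature may depend on and the dimension of the latent variables that a model needs. For a modeler, the practical consequence is that one latent variable per data point suffices for any exchangeable model of overlapping groups in which the number of distinct groups grows subquadratically.

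Several questions remain. Our theorems apply to individual laws in any class, but the necessity of the grid condition uses monotonicity. We do not have a criterion for classes that are closed only under traces, such as the systems of all flats of a matroid. We have ignored repeated features and levels of membership, which \citet{ccb} treat when each index has finitely many features. Finally, we have proved that paintboxes exist but have not said when two of them give the same law. A canonical form, like the ranked frequencies of a partition, would be a natural basis for constructing priors on these classes.

\appendix

\section{Proof of Lemma~\ref{lem:box}}\label{app:box}

Let $e:=|S|$. Here a transversal is a set with one point in each $N_a$, and $W$ ranges over finite unions of disjoint transversals. Call $W$ \emph{full} if $H_t=1$ for every $t\in\tup$ with $t_a\in W$ for all $a\in S$. The empty set is full. Let $\mathcal G_W$ be the sigma-field generated by $Z$ and the $\xi_J$ with $J\subseteq W\cup([m]\setminus S)$. Define
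\[
\pi(W):=\P(W\cup x\text{ is full}\mid\mathcal G_W),
\]
where $x$ is a transversal disjoint from $W$. By symmetry this does not depend on $x$. Whether $W$ is full is $\mathcal G_W$-measurable, so $\pi(W)>0$ almost surely implies that $W$ is full.

\paragraph{Extending a full set.}
We show that, almost surely on $\{\pi(W)>0\}$, there is a transversal $x$ disjoint from $W$ with $\pi(W\cup x)>0$.

Let $x$ and $x'$ be transversals disjoint from $W$ and from each other. A tuple in $\tup$ uses only one point of each $N_a$. Hence $W\cup x\cup x'$ is full if and only if $W\cup y$ is full for all $2^e$ transversals $y\subseteq x\cup x'$.

Given $\mathcal G_W$, the indicators that $W\cup y$ is full form an array whose law is invariant under finite permutations of each $N_a\setminus W$ separately. An infinite exchangeable sequence of indicators satisfies $\E[I_1I_2]\ge(\E I_1)^2$. Applying this inequality once for each of the $e$ parts, each time doubling the number of transversals involved, gives
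\[
\E[\pi(W\cup x)\mid\mathcal G_W]=\P(W\cup x\cup x'\text{ is full}\mid\mathcal G_W)\ge\pi(W)^{2^e}.
\]
On $\{\pi(W)>0\}$, the variable $\pi(W\cup x)$ is therefore positive with positive conditional probability. Along a sequence of disjoint transversals $x$, these variables are iid given $\mathcal G_W$. So almost surely one of them is positive.

There are countably many $W$, so this conclusion holds for all of them at once. On $\{\pi(\emptyset)>0\}$ we can thus construct an infinite, strictly increasing sequence of full sets. The intersections of their union with the $N_a$ are the sets $V_a$ required in (i).

\paragraph{Density.}
Let $L_l$ be the average in (ii). It is the conditional expectation of $H_t$, for the tuple using the first point of each $N_a$, given the events of the array $(H_t)$ that are invariant under permutations of the first $l$ points of each $N_a$. So $(L_l)$ is a bounded reverse martingale. It converges almost surely and in mean to a limit $L$.

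We have $\E[L\mid\mathcal G_\emptyset]=\pi(\emptyset)$ and $\E L=\P(H_t=1)>0$. Hence the event $\{L>0\}$ has positive probability and is almost surely contained in $\{\pi(\emptyset)>0\}$. Both (i) and (ii) hold on it. \qed

\section{Proof of Lemma~\ref{lem:clean}}\label{app:clean}

Call a tuple $y$ \emph{good for $g_i$} if it is a Lebesgue density point of the set $\{y':g_i(y')=g_i(y)\}$. Since $g_i$ has finite range, almost every tuple is good.

Consider all ways of assigning a value $\tilde g_i(y)$ in the range of $g_i$ to each $i$ and each tuple $y$ of the appropriate length. By Tychonoff's theorem these assignments form a compact space. We impose two kinds of requirement.
\begin{enumerate}
\item If $y$ is good for $g_i$, then $\tilde g_i(y)=g_i(y)$.
\item Each condition that $(g_i)$ satisfies almost everywhere holds for $(\tilde g_i)$ at each tuple of distinct points.
\end{enumerate}
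Each individual requirement involves finitely many coordinates and so defines a closed set. It is enough to satisfy any finitely many of them.

These involve finitely many points $z_1,\dots,z_p$. For small $\delta>0$, choose $z'_a$ independently and uniformly in $(z_a-\delta,z_a+\delta)$. Define $\tilde g_i$ at each tuple drawn from the $z_a$ to be the value of $g_i$ at the corresponding tuple drawn from the $z'_a$, and define it arbitrarily elsewhere.

The requirements of the second kind hold with probability one, because $(z'_1,\dots,z'_p)$ has a density. Those of the first kind hold with probability tending to one as $\delta\to0$, by the definition of a density point. So some choice satisfies all of them. \qed

\end{document}
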